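# A short proof of the uniform law for two Voronoï cells in random planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guitter found that two random vertices of a large planar quadrangulation, or of a large general planar map, split it into Voronoï cells whose area fractions are asymptotically uniform on $[0,1]$. We give a short elementary proof. The generating function of the two areas is exactly $\log(1+U)$, where the coefficients of $U$ depend only on the total area. The uniform law follows by dominated convergence, in the stronger form of a local limit theorem.

## 1. Introduction

### The cells

All maps are planar. A *bi-pointed* map has two distinct marked vertices $v_1,v_2$, and $d$ denotes graph distance. As in [G], unrooted maps are counted and sampled with weight $1/|\mathrm{Aut}|$. This is the same as sampling rooted ones uniformly.

A *labelled unicycle* is a map with two faces $f_1,f_2$ and integer vertex labels, such that labels differ by at most $1$ along each edge and the minimum label on each face is $1$. It consists of one cycle with trees attached on both sides. The cells are defined by two standard bijections.

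**Quadrangulations** (Miermont [M1]). Take a bi-pointed quadrangulation with $N$ faces and $d(v_1,v_2)$ even. Label each vertex $v$ by $\min(d(v,v_1),d(v,v_2))$. In each face, join the two corners that are followed clockwise by a smaller label. The new edges form a labelled unicycle on the vertices other than $v_1,v_2$, and this is a bijection onto labelled unicycles with $N$ edges. The face $f_i$ contains $v_i$, and on vertices incident to $f_i$ the minimum defining the label is attained by its $i$-th term.

The *Voronoï cells* are the two sides of the cycle. The area of a cell is its number of quadrangles, those cut by the cycle counting $1/2$. The areas are therefore
$$a_1=\tfrac12\deg f_1,\qquad a_2=\tfrac12\deg f_2,\qquad a_1+a_2=N.$$

**General maps** (Ambjørn and Budd [AB]; see also [FG, §2]). Join instead the corners that are followed by a larger label. This gives a bijection onto all bi-pointed maps with $N$ edges. The cells are cut out by the same cycle. Area now counts edges, those crossing the cycle counting $1/2$.

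These areas are again $a_1,a_2$. Indeed, each quadrangle contains one unicycle edge $e$ and one map edge $e'$. If $e$ is off the cycle, both lie in the same cell. If $e$ is on the cycle and has equal labels, $e'$ crosses it. Otherwise $e'$ lies in one cell or the other according to whether $e$ is an ascent or a descent of the cycle, and a cycle has as many ascents as descents.

### Results

Let
$$F(x,y)=\sum_{\text{labelled unicycles}}\frac{x^{2a_1}y^{2a_2}}{|\mathrm{Aut}|},\qquad m_n=\frac{2\cdot3^n\,(2n)!}{n!\,(n+2)!}.$$
Here $F$ is Guitter's series with $g=x^2$ and $h=y^2$, and $m_n$ is Tutte's number of rooted maps with $n$ edges.

**Theorem 1.** *We have*
$$F=\log(1+U),\qquad\text{where}\qquad U=\sum_{n\ge1}m_{n-1}\sum_{i=1}^{2n-1}x^iy^{2n-i}.$$

**Theorem 2.** *In both models, $a_1/N$ converges in law to the uniform distribution on $[0,1]$. More precisely, $\mathbb P(a_1=i/2)=O(1/N)$ uniformly in the integer $i$, and*
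$$\mathbb P(a_1=i/2)\sim\frac1{2N}\qquad\text{as }\min(i,2N-i)\to\infty .$$

### Previous work and what is new

Chapuy [C] conjectured that $k$ uniform points of a Brownian surface of any genus give Voronoï masses that are uniform on the simplex. He proved that the second moment for $k=2$, and one mixed third moment for $k=3$, have the predicted values.

The first sentence of Theorem 2 is the main result of Guitter [G]. His derivation passes to a scaling limit, solves a nonlinear partial differential equation by an ansatz with 24 unknowns and 49 equations, finds a primitive by a second ansatz, and evaluates a contour integral. Chapuy [C, §1] describes it as computer assisted and semi-rigorous. I know of no other derivation. More recently, Mourichoux [Mo] found a Beta$(1/4,1/4)$ law for cells with a random delay, and Sun [S] gave an integral representation for $k\ge3$. Sun still refers to [G] for $k=2$.

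The exact formula and the local limit theorem are, to my knowledge, new. Their proofs occupy Sections 2 and 3 and use nothing about maps beyond the two bijections. They need no scaling limit, complex analysis or computer algebra, and no explicit solution of the tree recurrence.

The tree recurrence and its conserved quantity are classical [BDG, BG2]. The decomposition along the cycle is that of [BG1, G]. We rederive these facts. The new ingredient is Lemma 4, a discrete Darboux-type transformation.

Section 4 is not needed for Theorems 1 and 2. It proves the variants in [G] where the parity of the distance is prescribed, and deduces the planar two-point case of Chapuy's conjecture for the Brownian map. We do not address $k\ge3$ or higher genus.

## 2. The exact formula

We work with formal power series in $x,y$ and their quotients. Limits are coefficientwise. For a sequence $f$, write
$$(Sf)_n=f_{n-1}+f_n+f_{n+1}.$$

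### Trees

Let $p_n$ count rooted plane trees with root label $n$ and positive labels that differ by at most $1$ along edges. A tree with $e\ge0$ edges has weight $x^{2e+1}$. Let $q_n$ be the same series in $y$. Thus $p_0=q_0=0$. Removing the first edge at the root gives $p_n=x+xp_n(Sp)_n$, that is,
$$\frac1{p_n}+(Sp)_n=\frac1x,\qquad \frac1{q_n}+(Sq)_n=\frac1y\qquad(n\ge1).\tag{1}$$
As $n\to\infty$ the positivity constraint disappears. Hence $p_n\to p=\sum_{e\ge0}3^e\,\mathrm{Cat}_e\,x^{2e+1}$, which satisfies $1/p+3p=1/x$. Likewise $q_n\to q$.

Subtract (1) at $n$ and $n+1$ and multiply by $p_np_{n+1}$. This shows that $p_n-p_{n-1}p_np_{n+1}$ does not depend on $n\ge1$, so $p_1=p-p^3$. Put
$$\kappa=\frac1y-\frac1x=(p-q)\Big(\frac1{pq}-3\Big),\qquad
U=\frac{p_1-q_1}{\kappa}=\frac{1-p^2-pq-q^2}{1/(pq)-3}.\tag{2}$$

This is the series $U$ of Theorem 1. Indeed, $U=xy\,(p_1-q_1)/(x-y)$, so the monomials $x^iy^{2n-i}$ with $0<i<2n$ all have the same coefficient, and no others occur. At $x=y$, (2) gives $U=p^2=(p/x-1)/3$. The common coefficient is therefore
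$$\frac{3^{n-1}\mathrm{Cat}_n}{2n-1}=m_{n-1}.\tag{3}$$

### Walks

Let $c=(c_k)_{k\ge1}$ be a sequence of series divisible by $xy$. A *walk* $\gamma=(\gamma_0,\dots,\gamma_r)$ has steps in $\{-1,0,1\}$ and weight $c_{\gamma_1}\cdots c_{\gamma_r}$. Define
$$\Lambda_n(c)=\sum_\gamma\frac1r\,c_{\gamma_1}\cdots c_{\gamma_r},$$
where the sum is over closed walks of any length $r\ge1$ with $1\le\min\gamma\le n$.

**Lemma 3.** *Given a series $\psi_0$, the recurrence $\psi_n=c_n(S\psi)_n$, $n\ge1$, has exactly one solution in power series, namely*
$$\psi_n=\psi_0\,c_1\cdots c_n\,e^{\Lambda_n(c)}.$$

*Proof.* The recurrence determines all the $\psi_n$ degree by degree. By linearity we may take $\psi_0=1$. Then $\psi_n$ is the total weight of walks from $0$ to $n$ that are positive after time $0$, as one sees by removing the last step.

Cut such a walk at its last visits to $0,\dots,n-1$. This gives $\psi_n=\prod_{k=1}^n c_k/(1-Z_k)$, where $Z_k$ counts nonempty walks from $k$ to $k$ that are strictly above $k$ in between.

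The series $-\log(1-Z_k)=\sum_jZ_k^j/j$ counts closed walks with minimum $k$, started at one of their $j$ visits to $k$, with a factor $1/j$. Starting at any of the $r$ positions, with a factor $1/r$, gives the same total. Summing over $k\le n$ gives $\Lambda_n(c)$. ∎

Write $\Lambda_n$, $\Lambda_n^+$ and $\Lambda_n^-$ for $\Lambda_n(c)$ with $c_k=p_kq_k$, $c_k=p_{k+1}q_k$ and $c_k=p_kq_{k+1}$ respectively.

The labels along the cycle of a labelled unicycle form a closed walk, and each cycle vertex carries one tree on each side. On each side, all labels are at least $1$, but not all are at least $2$. So the unicycles whose cycle has minimum label at most $n+1$ contribute to $F$ the amount
$$
\begin{aligned}
F_n&=\sum_{\substack{\gamma\text{ closed}\\1\le\min\gamma\le n+1}}\frac1r\Big(\prod_{t=1}^rp_{\gamma_t}-\prod_{t=1}^rp_{\gamma_t-1}\Big)\Big(\prod_{t=1}^rq_{\gamma_t}-\prod_{t=1}^rq_{\gamma_t-1}\Big)\\
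&=\Lambda_{n+1}+\Lambda_n-\Lambda_n^+-\Lambda_n^- .
\end{aligned}\tag{4}
$$
For the second line, expand the product, shift $\gamma$ down by one in three of the four terms, and use $p_0=q_0=0$.

### The key lemma

Let $\psi$ be the solution in Lemma 3 with $c_n=p_nq_n$ and $\psi_0=1$. Since $(xy)^n$ divides $\psi_n$, the tail sums
$$\Phi_n=\sum_{k\ge n}\psi_k$$
are well defined. They give solutions for the other two choices of $c$.

**Lemma 4.** *We have $\Phi_0=1+U$. The sequences*
$$\psi_n^+=p_{n+1}\Phi_n-q_n\Phi_{n+2},\qquad \psi_n^-=q_{n+1}\Phi_n-p_n\Phi_{n+2}\qquad(n\ge0)$$
*solve the recurrence of Lemma 3 with $c_n=p_{n+1}q_n$ and $c_n=p_nq_{n+1}$ respectively.*

*Proof.* Put $w_n=p_n-q_n$. Subtracting the two equations (1) gives $\kappa=w_n/(p_nq_n)-(Sw)_n$ for $n\ge1$. Multiply by $\psi_n$:
$$\kappa\psi_n=w_n(S\psi)_n-\psi_n(Sw)_n=(w_n\psi_{n-1}-w_{n-1}\psi_n)-(w_{n+1}\psi_n-w_n\psi_{n+1}).$$
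This telescopes to
$$\kappa\,\Phi_{n+1}=w_{n+1}\psi_n-w_n\psi_{n+1}\qquad(n\ge0).\tag{5}$$
At $n=0$ we get $\Phi_1=w_1/\kappa=U$, so $\Phi_0=1+U$.

For $n\ge1$, the definition of $\psi^+$ gives
$$
\begin{aligned}
\frac{\psi_n^+}{p_{n+1}q_n}-(S\psi^+)_n={}&\Big[\frac{\Phi_n}{q_n}-p_n\Phi_{n-1}\Big]-\Big[\frac{\Phi_{n+2}}{p_{n+1}}-q_{n+1}\Phi_{n+3}\Big]\\
&-p_{n+1}\Phi_n+(q_{n-1}-p_{n+2})\Phi_{n+1}+q_n\Phi_{n+2}.
\end{aligned}
$$
The recurrence for $\psi$ reads $\Phi_n-\Phi_{n+1}=p_nq_n(\Phi_{n-1}-\Phi_{n+2})$. Used at $n$ and at $n+1$, it turns the two brackets into
$$\frac{\Phi_{n+1}}{q_n}-p_n\Phi_{n+2}\qquad\text{and}\qquad\frac{\Phi_{n+1}}{p_{n+1}}-q_{n+1}\Phi_n .$$
The whole expression is therefore
$$\Big(\frac1{q_n}+q_{n-1}-\frac1{p_{n+1}}-p_{n+2}\Big)\Phi_{n+1}-w_{n+1}\Phi_n-w_n\Phi_{n+2}.$$
By (1), the coefficient of $\Phi_{n+1}$ is $\kappa+w_n+w_{n+1}$. So the expression equals $\kappa\Phi_{n+1}-w_{n+1}\psi_n+w_n\psi_{n+1}$, which vanishes by (5). Exchanging $x$ and $y$ gives the claim for $\psi^-$. ∎

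### Proof of Theorem 1

We have $\psi_0^+=p_1\Phi_0$ and $\psi_0^-=q_1\Phi_0$. Apply Lemma 3 to $\psi$, $\psi^+$ and $\psi^-$. The products of the $p_k$ and $q_k$ cancel, and (4) becomes
$$e^{F_n}=\Phi_0^2\,\frac{\psi_n\psi_{n+1}}{\psi_n^+\psi_n^-}.$$

Let $n\to\infty$, so that $F_n\to F$. Since $p_kq_k\to pq$, the ratio $\psi_n/\psi_{n-1}=p_nq_n/(1-Z_n)$ converges to a series $z$ divisible by $xy$. The recurrence for $\psi$ gives
$$z+\frac1z=\frac1{pq}-1 .$$
Moreover $\Phi_{n+j}/\psi_n\to z^j/(1-z)$ for each $j\ge0$. Hence
$$
\frac{e^F}{\Phi_0^2}=\frac{z(1-z)^2}{(p-qz^2)(q-pz^2)}
=\frac{z+z^{-1}-2}{pq\,(z^2+z^{-2})-p^2-q^2}
=\frac{1/(pq)-3}{1/(pq)-2-p^2-pq-q^2}.
$$
By (2), the last fraction is $1/(1+U)$. Since $\Phi_0=1+U$, we conclude that $e^F=1+U$. ∎

The first terms, which can be checked by listing unicycles, are
$$F=xy+\big(2x^3y+\tfrac32x^2y^2+2xy^3\big)+\big(9x^5y+7x^4y^2+\tfrac{22}3x^3y^3+7x^2y^4+9xy^5\big)+\cdots$$

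## 3. The uniform law

*Proof of Theorem 2.* We use the standard "one big jump" argument. Put $b_n=12^{-n}m_{n-1}$. By (3) and Stirling's formula,
$$b_n\sim\frac{n^{-5/2}}{6\sqrt\pi},\qquad\sum_{n\ge1}(2n-1)b_n=\frac13\sum_{n\ge1}4^{-n}\mathrm{Cat}_n=\frac13 .$$
Let $\alpha$ range over pairs of positive integers with even sum, and let $|\alpha|$ be half that sum. Then $\sum_\alpha b_{|\alpha|}=1/3$. For $i+j=2N$, Theorem 1 gives
$$\frac{[x^iy^j]F}{12^Nb_N}=\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{\alpha_1+\dots+\alpha_k=(i,j)}\frac{b_{|\alpha_1|}\cdots b_{|\alpha_k|}}{b_N}.\tag{6}$$

Index each term by $k$, by the first position $t$ at which $|\alpha_t|$ is maximal, and by the other $k-1$ pairs. Since $|\alpha_t|\ge N/k$, we have $b_{|\alpha_t|}/b_N\le Ck^{5/2}$ for an absolute constant $C$. So the terms are dominated, uniformly in $(i,j)$, by a family with sum $C\sum_kk^{5/2}3^{-(k-1)}<\infty$.

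Now fix an index and let $\min(i,j)\to\infty$. The corresponding term is eventually present in (6), and $b_{|\alpha_t|}/b_N\to1$. Thus (6) is uniformly bounded, and by dominated convergence it tends to
$$\sum_{k\ge1}(-1/3)^{k-1}=\frac34 .$$

Summing over $i$, the total weight $W_N$ of labelled unicycles with $N$ edges satisfies
$$W_N\sim2N\cdot\frac34\cdot12^Nb_N\sim\frac{12^N}{4\sqrt\pi\,N^{3/2}}.\tag{7}$$
Dividing $[x^iy^{2N-i}]F$ by $W_N$ gives both local estimates. Convergence in law follows by Riemann sums. ∎

The weight $1/|\mathrm{Aut}|$ is immaterial in Theorem 2. A unicycle of size $N$ with a nontrivial symmetry is determined by its quotient, which has at most $N/2$ edges. By (7), there are only $O(12^{N/2})$ such unicycles.

## 4. Complements: parity and the Brownian map

For a quadrangulation with $d(v_1,v_2)\ge3$ odd, Guitter defines the cells by the same construction with labels $\min(d(v,v_1),d(v,v_2)+1)$. By [M1], this again gives a two-face map on the vertices other than $v_1,v_2$, and on $f_i$ the minimum is attained by its $i$-th term. Again $a_i=\frac12\deg f_i$.

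**Corollary 5.**

(a) *Let $v_1,v_2$ be independent uniform vertices of a uniform rooted quadrangulation with $N$ faces. The proportion of vertices strictly closer to $v_1$ than to $v_2$ is asymptotically uniform on $[0,1]$, with or without conditioning on the parity of $d(v_1,v_2)$. So is $a_1/N$ in the odd case.*

(b) *In the Brownian map with two independent uniform points, the mass of each Voronoï cell is uniform on $[0,1]$.*

(c) *For general bi-pointed maps, $a_1/N$ remains asymptotically uniform when the parity of $d(v_1,v_2)$ is prescribed.*

Qualitative versions of the tie and parity estimates in the proof of (a) appear in [C] and [S], where they are deduced from scaling limits. We prove them directly.

### Proof of (a)

We use the Cori–Vauquelin–Schaeffer bijection in the following form [LM, §5]. Let $v$ be a uniform vertex. The other vertices carry a uniform rooted plane tree $T$ with $N$ edges, and $d\le2d_T$. Given $T$, the increments of $d(v,\cdot)$ along its edges are independent and uniform on $\{-1,0,1\}$.

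The expected number of vertices of $T$ at height $k$ is $(2k+1)\binom{2N+1}{N-k}/\binom{2N+1}{N}\le2k+1$. The law of $T$ is invariant under rerooting at a uniform one of its $2N$ corners, and every vertex has a corner. Hence
$$\mathbb E\,\#\{(u,u'):d_T(u,u')=k\}\le2N(2k+1).\tag{8}$$

*Ties.* Take $v$ independent of $v_1,v_2$. A sum of $k$ increments takes any given value with probability $O((k+1)^{-1/2})$. Apply this with $k=d_T(v_1,v_2)$, and use (8) for $k\le\sqrt N$. We obtain, uniformly in $r\ge0$,
$$\mathbb P\big(|d(v,v_1)-d(v,v_2)|\le r\big)=O\big((r+1)N^{-1/4}\big).\tag{9}$$
In particular, $d(v_1,v_2)\to\infty$ in probability.

Let $\mu(u)$ be the proportion of vertices $v$ with $d(v,v_1)<d(v,u)$. Let $\tau_r(u)$ be the proportion with $|d(v,v_1)-d(v,u)|\le r$. By (9), $\mathbb E\,\tau_r(v_2)\to0$ for fixed $r$.

The area $a_1$ equals the number of unicycle vertices strictly inside $f_1$, plus half the number on the cycle. So, for either parity,
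$$|a_1/N-\mu(v_2)|\le\tau_1(v_2)+O(1/N).\tag{10}$$

*Parity.* Put $\varepsilon(u)=(-1)^{d(v_1,u)}$. We claim that, for every Lipschitz function $\varphi$ on $[0,1]$,
$$\mathbb E\big[\varepsilon(v_2)\,\varphi(\mu(v_2))\big]\to0.\tag{11}$$
Use the tree $T$ for $v=v_1$, and list its vertices $u_0,\dots,u_N$ in depth-first order. Then $\sum_id(u_i,u_{i+1})\le4N$. Also $d(u,u')\le r$ implies $|\mu(u)-\mu(u')|\le\tau_r(u)$. Hence, for every $r\ge1$,
$$D:=\sum_i|\mu(u_{i+1})-\mu(u_i)|\le\frac{4N}r+\sum_i\tau_r(u_i),$$
and so $\mathbb ED=o(N)$.

Cut the list into blocks $B$ of $K$ consecutive vertices, the last possibly shorter. Then
$$\Big|\sum_i\varepsilon(u_i)\varphi(\mu(u_i))\Big|\le\|\varphi\|_\infty\sum_B\Big|\sum_{u\in B}\varepsilon(u)\Big|+K\,\mathrm{Lip}(\varphi)\,D .$$
We have $\mathbb E[\varepsilon(u)\varepsilon(u')\mid T]=(-1/3)^{d_T(u,u')}$, so (8) gives $\mathbb E\sum_B\big(\sum_{u\in B}\varepsilon(u)\big)^2\le6N$. By Cauchy–Schwarz, the first term on the right has expectation $O(N/\sqrt K)$. Divide by $N$, let $N\to\infty$, and then let $K\to\infty$. This proves (11).

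By (11) with $\varphi=1$, each parity has probability tending to $1/2$. Given even distance, $\mu(v_2)$ is asymptotically uniform by Theorem 2 and (10). By (11), the same holds given odd distance, and (10) transfers this to $a_1/N$. ∎

### Proof of (b)

We use the convergence of quadrangulations to the Brownian map [L, M2], in the form spelled out in [S, §3]. The mutual distances of finitely many independent uniform vertices, multiplied by $(9/(8N))^{1/4}$, converge jointly in law to those of independent uniform points of the Brownian map.

By (9) and the portmanteau theorem, ties have probability zero in the limit. In both settings, the $k$-th moment of the mass of the first cell is the probability that $k$ further independent uniform points are all closer to $v_1$ than to $v_2$. These probabilities therefore converge. By (a), their limits are the moments $1/(k+1)$ of the uniform law, which determine it. ∎

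### Proof of (c)

Let $s$ be the minimum label on the cycle of the labelled unicycle. In the associated quadrangulation $d(v_1,v_2)\le2s$, so $s\to\infty$ in probability.

Orient the cycle with $f_1$ on its left, and let each cycle edge carry the two trees at its origin. The $k$ cycle vertices of label $s$ cut the unicycle into $k$ *pieces*, whose labels we record relative to $s$. A piece is *flat* if it has a single cycle edge, and an *arch* otherwise. By [FG, §2.3], the distance $d(v_1,v_2)$ in the general map is odd if and only if there is a flat piece.

Give each edge weight $1/12$. A cycle edge with a prescribed label increment and two arbitrary trees then has total weight $p^2=1/3$. So the possible flat pieces have total weight $1/3$. So do the possible arches, because the random walk with uniform steps in $\{-1,0,1\}$ is recurrent.

Fix a continuous $\varphi\ge0$ on $[0,1]$, with integral $I$. For a bounded statistic $\theta\ge0$, put
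$$L(\theta)=\liminf_{N\to\infty}\mathbb E[\theta\,\varphi(a_1/N)],\qquad\lambda=L(\mathbf 1_{\{\text{the unicycle is a single arch}\}})\le I.$$

We use two insertions into the cycle. In each, first restrict the inserted part to a finite set of possibilities. For $s$ large, all inserted labels are positive, so both face minima remain $1$. Inserting $e$ edges changes the area fraction by $o(1)$, and $W_{N-e}/W_N\to12^{-e}$ by (7). Take the lower limit in $N$, then let the finite set exhaust all possibilities.

*First insertion.* Insert a sequence of pieces into a unicycle that is a single arch. For large $N$, the original arch is the unique largest piece. The operation is then injective, and its result has no symmetry. So, if $\theta$ is a function of the numbers of arches and flat pieces,
$$L(\theta)\ge\lambda\sum_{i,j\ge0}\binom{i+j}{i}3^{-i-j}\,\theta(1+i,j).\tag{12}$$

*Second insertion.* At one of the $k$ minimal cycle vertices of any unicycle, insert two cycle edges with increments $-1,+1$, together with their trees. Up to isomorphism there are $k/|\mathrm{Aut}|$ choices of vertex. The result is a single arch, from which the inserted part and the marked unicycle can be recovered. Hence $\lambda\ge\frac19L(\min(k,K))$ for every integer $K\ge1$.

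Apply (12) to $\theta=\min(k,K)-1$ and let $K\to\infty$. This gives
$$9\lambda\ge I+\lambda\sum_{m\ge0}m\,(2/3)^m=I+6\lambda,$$
so $\lambda\ge I/3$. Two more applications of (12) give
$$L(\mathbf 1_{\rm even})\ge\lambda\sum_{m\ge0}3^{-m}\ge\frac I2,\qquad
L(\mathbf 1_{\rm odd})\ge\lambda\sum_{m\ge0}(2^m-1)3^{-m}\ge\frac I2 .$$
By Theorem 2, the sum of $\mathbb E[\mathbf 1_{\rm even}\,\varphi(a_1/N)]$ and $\mathbb E[\mathbf 1_{\rm odd}\,\varphi(a_1/N)]$ tends to $I$. So each tends to $I/2$. Dividing by the case $\varphi=1$ proves (c). ∎
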